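\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\F}{{\cal F}}
\newcommand{\K}{{\cal K}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\proof}{\smallskip\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$}
\begin{document}
\title{EIGEN-SUBALGEBRAS AND THE COEXISTENCE OF SPACETIMES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the logico-algebraic approach [2] a spacetime is extracted from a non-commutative algebra with derivations and a metric by choosing a commutative eigen-subalgebra. We define these subalgebras and find exactly which families of geometries they can produce within one algebra. The geometries must be quotients of one manifold by discrete subgroups of a Lie group acting freely and properly by isometries. If this group is discrete, the subgroups must also satisfy a projective form of Sunada's condition. Every such family occurs in a simple algebra. Thus topology may depend on the observation, the Einstein tensor may not, and some spacetimes, such as Kruskal's, admit no alternative at all. If only the observed components of the metric are required to be sharp, then any prescribed set of geometries is the exact set of outcomes for some simple algebra.
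\end{abstract}

\section{INTRODUCTION}

Classical relativity starts from a manifold of events and puts fields on it. Geroch [1] observed that the order can be reversed: one may start from an algebra, take its derivations as vector fields, and never mention the events. When the algebra is commutative the events come back as its characters. When it is not, they have to be produced by a separate procedure.

Zapatrin [2], and Parfionov and Zapatrin [3], proposed such a procedure. The primary object is a triple $(\A,V,g)$ made of an algebra, a Lie algebra of its derivations, and a metric. An observation selects a commutative subalgebra compatible with $V$ and $g$, called an {\it eigen-subalgebra}, whose points are the events. They suggested that different eigen-subalgebras may carry different geometries, and left both the definition and the problem open.

The closest later work known to us is that of Parfionov and Romashev [4]. They exhibit two commutative subalgebras of the $2\times2$ matrix functions on the plane, with spectra a pair of circles and a pair of lines. No metric enters that example. For $C^*$-algebras, Li and Renault [5] describe the Cartan subalgebras of homogeneous algebras by fibre bundles and show that Cartan subalgebras are often far from unique. Connes [6] treats Sunada's isospectral manifolds [7] through the relative position of commutative algebras of operators. These works show that spatialization is not unique, but they do not say which geometries can belong to the same triple.

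We answer this question by a necessary and sufficient condition (Theorem 1). It covers all dimensions and signatures, compact and non-compact manifolds, and arbitrary families. We then show that a weaker notion of compatibility removes every restriction (Theorem 2). In both theorems the algebra can be taken simple, so that it has no points of its own.

\section{EIGEN-SUBALGEBRAS}

\head{Basic algebra.} This is a complex unital $*$-algebra $\A$ whose states separate its elements. A state is a linear functional with $\omega(1)=1$ and $\omega(a^*a)\ge0$. Every unital $*$-algebra of operators on a pre-Hilbert space qualifies.

\head{Shifts and metric.} $V$ is a real Lie algebra of $*$-derivations of $\A$. Each $v\in V$ comes with a one-parameter group $\alpha^v_t$ of $*$-automorphisms which it generates:
$$
\frac{d}{dt}\,\omega(\alpha^v_t a)=\omega(\alpha^v_t\,va)
\eqno{(1)}
$$
for all $a\in\A$ and all $\omega$ in some separating set of states. The metric $g:V\times V\to\A$ is symmetric and real-bilinear, with self-adjoint values.

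\head{Spatialization.} A {\it geometry} is a connected, second countable pseudo-Riemannian manifold $(M,h)$ of positive dimension. Functions are complex-valued. A unital $*$-subalgebra $\C\subseteq\A$ is an {\it eigen-subalgebra with geometry} $(M,h)$ if it is $*$-isomorphic to $C^\infty(M)$ in such a way that:

\begin{itemize}
\item[(E1)] every element of $\A$ commuting with $\C$ belongs to $\C$;
\item[(E2)] each $v\in V$ acts on $\C$ as a complete vector field $v_M$, the group $\alpha^v_t$ acts on $\C$ as its flow, and the fields $v_M$ span every tangent space;
\item[(E3)] $g(u,v)=h(u_M,v_M)$ for all $u,v\in V$.
\end{itemize}

These conditions are our reading of the informal requirement in [2]. The first says that the observation is complete, as recommended in [4]. The second says that shifts move events to events, and the third that the metric has a sharp value at each event.

For example, take the smooth irrational rotation algebra with unitary generators $z_1,z_2$. Let $V={\mathbb R}v$, where $vz_1=iz_1$ and $vz_2=i\lambda z_2$ with $\lambda$ irrational, and put $g(v,v)=1$. For coprime $p,q$, the smooth functions of $z_1^pz_2^q$ form an eigen-subalgebra. Its geometry is a circle of length $2\pi/|p+q\lambda|$.

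\head{Coexistence.} A family of geometries {\it coexists} if its members are isometric to geometries of eigen-subalgebras of one triple.

\head{Theorem 1.} {\it A non-empty family of geometries $M_i$ coexists if and only if there are a geometry $N$, a Lie group $G$ acting on $N$ freely and properly by isometries, and discrete subgroups $\Gamma_i\subseteq G$, such that $M_i$ is isometric to $\Gamma_i\backslash N$ and one of the following holds.
\begin{itemize}
\item[{\rm(a)}] $\dim G>0$.
\item[{\rm(b)}] $G$ is discrete and has a projective unitary representation on a pre-Hilbert space $W$ with this property: for every $i$, the space $W$ is the algebraic direct sum of mutually orthogonal lines $W_x$, $x\in G/\Gamma_i$, and $\gamma W_x=W_{\gamma x}$ for all $\gamma\in G$.
\end{itemize}
For a coexisting family, $N$ can be chosen simply connected, and the triple can be chosen with $\A$ simple and $g$ non-degenerate.}

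\medskip
For finite $G$ and ordinary permutation representations, (b) is Sunada's condition [7]. Representations with several such decompositions also occur in the study of twisted isospectrality [8]. We prove necessity in Section 3 and sufficiency in Section 4.

\section{COMPARISON OF OBSERVATIONS}

\head{Matching the events.} Let $\C=C^\infty(M)$ and $\C'=C^\infty(M')$ be eigen-subalgebras of one triple. No topology is given on $\A$, but positivity supplies the continuity we need.

\head{Lemma 1.} {\it A positive functional on $C^\infty(M)$ is integration against a compactly supported measure. If a sequence in $\C\cap\C'$ converges locally uniformly to a smooth $f$ on $M$ and to a smooth $f'$ on $M'$, then $f=f'$ in $\A$.}

\proof If $f\ge0$, then $f+\varepsilon$ is the square of a smooth real function. So a positive functional $\omega$ is monotone. Exhaust $M$ by compact sets $K_r$, each in the interior of the next. Suppose that for every $r$ some $f_r$ vanishing on $K_r$ has $\omega(f_r)\ne0$. By the Cauchy--Schwarz inequality we may normalize $\omega(|f_r|^2)=1$. The locally finite sum $\sum|f_r|^2$ then has infinite expectation, which is absurd. Hence $\omega(f)$ depends only on the restriction of $f$ to some compact $K$. Monotonicity and a cutoff give $|\omega(f)|\le\omega(1)\sup_K|f|$, and the Riesz theorem gives the measure.

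For the second assertion, every state of $\A$ takes the same value on $f$ and on $f'$, namely the limit of its values on the sequence. \qed

\head{Lemma 2.} {\it For every $x\in M$ there is $x'\in M'$ such that $k(x)=k(x')$ for all $k\in\C\cap\C'$.}

\proof Otherwise the self-adjoint elements of $\C\cap\C'$ vanishing at $x$ have no common zero in $M'$. By second countability, countably many of them, $k_1,k_2,\dots$, have none. Choose $\varepsilon_r>0$ so that $\sum\varepsilon_rk_r^2$ converges in both $C^\infty(M)$ and $C^\infty(M')$. By Lemma 1 the two sums are one element $k\in\C\cap\C'$. It is strictly positive on $M'$, hence invertible. Its inverse commutes with $\C$, so lies in $\C$ by (E1). This contradicts $k(x)=0$. \qed

\head{The common covering.} Call a formal product $\phi=e^{t_1v_1}\cdots e^{t_rv_r}$ a {\it word}. Words act on any geometry on which $V$ acts by complete vector fields. If the fields span the tangent spaces, the orbits are open, so the action is transitive. The automorphism $\alpha_\phi=\alpha^{v_r}_{t_r}\cdots\alpha^{v_1}_{t_1}$ acts on every eigen-subalgebra as $f\mapsto f\circ\phi$.

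If $v_1,\dots,v_d$ give a basis at a point $y$, put $\phi_t=e^{t_1v_1}\cdots e^{t_dv_d}$. Then $t\mapsto\phi_ty$ is a chart near $t=0$, which we call a {\it flow chart}.

The next lemma adapts an argument used for the uniqueness of minimal realizations in control theory [9]. It relies on the orbit theorem [10]: an orbit of a family of smooth vector fields is a connected immersed submanifold, whose tangent spaces are spanned by the images of the fields under compositions of their flows.

\head{Lemma 3.} {\it Let $V$ act on geometries $(M,h)$ and $(M',h')$ by complete fields spanning the tangent spaces. Suppose that
$$
h(u_M,v_M)(\phi x)=h'(u_{M'},v_{M'})(\phi x')
$$
for all $u,v\in V$ and all words $\phi$. Then the orbit $O$ of $(x,x')$ in $M\times M'$ covers both $M$ and $M'$. The two projections intertwine the fields and induce the same metric on $O$.}

\proof Let $(y,y')\in O$. Since the metrics are non-degenerate and the fields span, $v_M(y)=0$ if and only if $v_{M'}(y')=0$. Thus the pairs $(v_M(y),v_{M'}(y'))$ form the graph of a linear isometry $T_yM\to T_{y'}M'$.

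These graphs form a distribution of constant rank on $O$. It is involutive because $V$ is a Lie algebra, so it is invariant under the flows. By the orbit theorem it equals $TO$. Hence both projections are local diffeomorphisms inducing the same metric.

Let $p$ be either projection. Over a flow chart at $y$, the map $(t,o)\mapsto\phi_to$, with $o\in p^{-1}(y)$, trivializes $p$. So $p$ is a covering. \qed

\head{The structure group.} Now let $\C_i=C^\infty(M_i)$ be a family of eigen-subalgebras, one of them labelled $0$. Let $(N,h)$ be the universal covering of $M_0$, with the lifted fields $v_N$.

Let $\K_0$ be the unital algebra generated by all $\alpha_\phi g(u,v)$. It lies in every $\C_i$. Therefore Lemmas 2 and 3, applied to $\C_0$ and $\C_i$, give isometric coverings $p_i:N\to M_i$ that intertwine the fields. Every $p_i$ pulls $\alpha_\phi g(u,v)$ back to the same function $h(u_N,v_N)\circ\phi$. We may thus regard the elements of $\K_0$ as functions on $N$.

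Let $G$ be the group of isometries of $N$ preserving every $v_N$. It contains the deck group $\Gamma_i$ of $p_i$, and $M_i=\Gamma_i\backslash N$. It acts freely, because it commutes with the transitive action of words.

The orbits of $G$ are the common level sets of $\K_0$. Indeed, $\K_0$ consists of $G$-invariant functions. Conversely, suppose it does not separate $n$ from $n'$, and apply Lemma 3 with $M=M'=N$. Since $N$ is simply connected, $O$ is the graph of an element of $G$ taking $n$ to $n'$. In particular the orbits are closed.

The isometries of $N$ form a Lie transformation group, embedded in the bundle of orthonormal frames by its action on one frame ([11], Chapter I, Theorems 3.2 and 5.1). So isometries converge when their 1-jets at one point converge to that of an isometry. Suppose $n_k\to n$ and $\gamma_kn_k\to n'$ with $\gamma_k\in G$. Write $n_k=\phi_{t_k}n$ in a flow chart. Then
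$$
\gamma_kn=\phi_{t_k}^{-1}\gamma_kn_k\to n',
$$
so $n'=\gamma n$ for some $\gamma\in G$. Moreover $d\gamma_k(v_N(n))=v_N(\gamma_kn)$ tends to $d\gamma(v_N(n))$ for all $v$. Hence $\gamma_k\to\gamma$. This shows that $G$ is a closed subgroup, hence a Lie group, and that it acts properly. The $\Gamma_i$ are discrete because their orbits are.

The quotient $B=G\backslash N$ is therefore a manifold, possibly a point, and $\K_0$ separates its points. By the Stone--Weierstrass theorem, each $k\in C^\infty(B)$ is a locally uniform limit of a sequence from $\K_0$. Lemma 1 now gives:
$$
\mbox{the pull-backs of $k$ to all the $M_i$ are the same element of $\A$.}
\eqno{(2)}
$$
Denote this common copy of $C^\infty(B)$ by $\K$. If $\dim G>0$, we have obtained (a).

\head{The discrete case.} Suppose $\dim G=0$, so that the maps $M_i\to B$ are coverings. Fix $n_0\in N$ with image $b\in B$, and let $X_i\subset M_i$ be the fibre over $b$. Identify $G/\Gamma_i$ with $X_i$ by $\delta\Gamma_i\mapsto p_i(\delta^{-1}n_0)$. A word $\phi$ with $\phi n_0=\gamma^{-1}n_0$ then acts on every $X_i$ as left multiplication by $\gamma$. Such a word exists for each $\gamma\in G$.

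Let $\Z$ be the algebra generated by all the $\C_i$. By (2), $\K$ is central in $\Z$. We first extend the points of $X_i$ to states of $\Z$, by a compression argument familiar from $C^*$-algebras [12].

Take a real function $\chi$ with compact support in a coordinate ball around $b$ and with $\chi(b)=1$. For $x\in X_i$, let $e_x\in\C_i$ equal $\chi$ on the sheet through $x$ and zero elsewhere. For each $f\in\C_i$ there is $k\in\K$ with $fe_x=ke_x$. Hence $f$ commutes with $e_xae_x$ for all $a\in\Z$, and (E1) gives
$$
e_x\Z e_x\subseteq\C_i .
\eqno{(3)}
$$
Put $\omega_x(a)=(e_xae_x)(x)$. This functional extends evaluation at $x$.

It is positive. If the real function $c=e_xa^*ae_x$ were negative at $x$, a real bump function $\beta\in\C_i$ would give $\beta c\beta=-\psi^2$ with a real non-zero $\psi\in\C_i$. Then $(ae_x\beta)^*(ae_x\beta)+\psi^2=0$. Every state of $\A$ would vanish on $\psi^2$, hence on $\psi$, which is impossible.

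It is also the only state of $\Z$ extending evaluation at $x$. Any such state $\omega$ has $\omega((1-e_x)^2)=0$, so $\omega(a)=\omega(e_xae_x)$ by the Cauchy--Schwarz inequality.

Fix $x_0\in X_0$. Let $\pi$ be the GNS representation of $\omega_{x_0}$ on the uncompleted space $W=\pi(\Z)\Omega$. Each $k\in\K$ acts as the scalar $k(b)$. By Lemma 1, each vector of $W$ defines a compactly supported measure on $M_i$. This measure is concentrated over $b$, hence on a finite subset of $X_i$. It follows that the operators $P_x=\pi(e_x)$, $x\in X_i$, are mutually orthogonal projections, and
$$
\pi(f)=\sum_{x\in X_i}f(x)P_x\qquad(f\in\C_i),
\eqno{(4)}
$$
with finitely many non-zero terms on each vector.

By (3), $P_{x_0}\pi(a)\Omega=\omega_{x_0}(a)\Omega$. So $P_{x_0}=|\Omega\rangle\langle\Omega|$, and $\pi(\Z)$ contains all the operators $|w\rangle\langle w'|$ with $w,w'\in W$. On the other hand, (3) and (4) give $P_x\pi(\Z)P_x\subseteq{\mathbb C}P_x$. Thus each $W_x=P_xW$ has dimension at most one. For every $i$, the space $W$ is the orthogonal direct sum of the lines $W_x$ indexed by
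$$
Y_i=\{x\in X_i\mid P_x\ne0\}.
$$

It remains to make a group act. For $\gamma\in G$ choose $\phi$ as above and put $\pi^\gamma=\pi\circ\alpha_\phi$. Then $\pi^\gamma(f)=\sum_x f(\gamma x)P_x$ on each $\C_i$.

Suppose that $x$ and $\gamma x$ both lie in some $Y_i$. Take unit vectors in $W_x$ and $W_{\gamma x}$. They are cyclic, and for $\pi^\gamma$ and $\pi$ respectively they define states extending evaluation at $\gamma x$. These states coincide. By uniqueness of the GNS representation there is a unitary $U_\gamma$ of $W$ with $U_\gamma\pi^\gamma(a)=\pi(a)U_\gamma$. Taking $a=e_{\gamma y}$ gives
$$
U_\gamma P_y=P_{\gamma y}U_\gamma\qquad\mbox{for all $j$ and all $y\in X_j$.}
\eqno{(5)}
$$
In particular $\gamma$ preserves every $Y_j$.

Let $G'$ be the subgroup of $G$ preserving every $Y_j$. We have just shown that $G'$ is transitive on each $Y_i$, that it contains the $G$-stabilizers of the points of $Y_i$, and that each $\gamma\in G'$ has a unitary satisfying (5). By (4) and (5), $U_{\gamma\delta}^{-1}U_\gamma U_\delta$ commutes with $\pi(\Z)$, so it is a scalar. Finally, the stabilizer of a point of $Y_i$ is conjugate to $\Gamma_i$ in $G$, so its quotient of $N$ is isometric to $M_i$. Thus (b) holds for $G'$ and these stabilizers. Necessity is proved.

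\section{CONSTRUCTION OF THE BASIC ALGEBRA}

\head{Removing the ideals.} We use an algebraic version of the Cuntz--Pimsner algebra whose simplicity, in the $C^*$-setting, was proved by Kumjian [13]. Since our operators are unbounded and we must also control commutants, we give a direct proof.

Let $\A_0$ be a unital $*$-algebra of operators on a pre-Hilbert space $H$. Let it act on the first factor of each summand of the algebraic Fock space $\bigoplus_{r\ge1}H^{\otimes r}$. The creation operators $s_\xi\eta=\xi\otimes\eta$ satisfy
$$
as_\xi=s_{a\xi},\qquad s_\xi^*s_\eta=\langle\xi,\eta\rangle 1\qquad(a\in\A_0,\ \xi,\eta\in H).
\eqno{(6)}
$$
Let $\A$ be the $*$-algebra generated by $\A_0$ and the $s_\xi$. By (6), it is spanned by the operators $s_\mu as_\nu^*$ with $\mu\in H^{\otimes m}$, $\nu\in H^{\otimes l}$ and $m,l\ge0$.

\head{Lemma 4.} {\it Suppose $\A_0$ contains no non-zero operator of finite rank. Then $\A$ is simple. If $S=S^*\subseteq\A_0$ is a commutative set with no common eigenvector in $H$, then the commutant of $S$ in $\A$ lies in $\A_0$.}

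\proof Take a non-zero element $z=\sum z_{ml}$ of
$$
\bigoplus_{m,l}H^{\otimes m}\otimes\A_0\otimes\overline H^{\otimes l},
\eqno{(7)}
$$
and use the same letter for its image in $\A$. Choose a non-zero component $z_{ml}$ with $l$ minimal. Choose $\mu\in H^{\otimes m}$ and $\nu\in H^{\otimes l}$ so that $a=s_\mu^*z_{ml}s_\nu\in\A_0$ is non-zero.

By (6) and the minimality of $l$, every other term of $s_\mu^*zs_\nu$ either begins with some $s_\zeta$ or ends with some $s_\zeta^*$, where $\zeta\in H$. Finitely many $\zeta$ occur. Since $a$ has infinite rank, there are $\xi,\eta$ orthogonal to all of them with $\langle\xi,a\eta\rangle=1$. Then
$$
s_\xi^*s_\mu^*\,z\,s_\nu s_\eta=1 .
$$
So (7) maps bijectively onto $\A$, and $\A$ is simple.

The summands of (7) are $\A_0$-bimodules. Hence if $z$ commutes with $S$, so does each $z_{ml}$. For $m\ge1$ write the summand as $H\otimes R$. Left multiplication acts on $H$ and right multiplication on $R$. The smallest subspace $E\subseteq H$ with $z_{ml}\in E\otimes R$ is therefore finite-dimensional and $S$-invariant. If non-zero, it would contain a common eigenvector. So $z_{ml}=0$. Taking adjoints disposes of the case $l\ge1$. \qed

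\head{Extending the shifts.} In our applications $H$ consists of smooth compactly supported vector-valued functions. A complete vector field $v$ gives the skew-symmetric operator $L_v=v+\frac12{\rm div}\,v$ and the unitary group $U^v_t$, which is its flow on half-densities. The map $v\mapsto L_v$ preserves brackets.

Suppose $\A_0$ consists of multiplications by smooth matrix functions and is stable under $[L_v,\,\cdot\,]$ and under conjugation by $U^v_t$. Second quantization on the Fock space extends both operations to $\A$:
$$
v(s_\xi)=s_{L_v\xi},\qquad\alpha^v_t(s_\xi)=s_{U^v_t\xi}.
$$
A matrix element of $\alpha_t^v(s_\mu as_\nu^*)$ is a finite sum of products of integrals of smooth compactly supported functions. Differentiating under the integral gives (1) for all vector states.

\head{Free products.} Let $X_i$ be manifolds of positive dimension, not necessarily connected. Let $\F$ be the unital algebraic free product of the algebras $\D_i=C^\infty(X_i)$. A {\it point representation} of $\F$ is a representation on some ${\mathbb C}^d$ in which each $f\in\D_i$ acts as ${\rm diag}(f(x_{i1}),\dots,f(x_{id}))$, in an orthonormal basis depending on $i$.

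\head{Lemma 5.} {\it The commutant of $C_c^\infty(X_i)$ in $\F$ is $\D_i$. The point representations separate the elements of $\F$.}

\proof Choose a complement to the constants in each $\D_j$. The normal form in a free product gives a bimodule decomposition $\F=\D_i\oplus(\D_i\otimes R\otimes\D_i)$. Here $R$ is spanned by the non-empty reduced products that neither begin nor end in $\D_i$. An element of the second summand is a continuous function $F(x,x')$ with values in a finite-dimensional subspace of $R$. If it commutes with all $f\in C_c^\infty(X_i)$, then $(f(x)-f(x'))F(x,x')=0$. So $F$ vanishes off the diagonal, and by continuity everywhere.

A non-zero element of $\F$ involves finitely many functions. Choose finite sets $S_j\subset X_j$, almost all singletons, such that restriction to $S_j$ is injective on the span of $1$ and the functions involved. By the normal form, the element has a non-zero image in the free product of the algebras ${\mathbb C}^{S_j}$. This is the group algebra of a free product of finitely many finite cyclic groups. Such a group is residually finite [14]. The regular representation of a suitable finite quotient therefore detects the element, and it is a point representation. \qed

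\head{The fibre algebra.} Let $N,G,\Gamma_i$ be as in Theorem 1, and put $\D_i=C^\infty(G/\Gamma_i)$. In case (a), let $\F$ be the free product of the $\D_i$, and let $W$ be the algebraic direct sum of all its point representations. In case (b), let $f\in\D_i$ act on $W_x$ as $f(x)$, and let $\F$ be the algebra generated by these operators. In both cases:

\begin{itemize}
\item[(F1)] $G$ acts on $\F$ by automorphisms, with $(\gamma f)(x)=f(\gamma^{-1}x)$ on each $\D_i$;
\item[(F2)] each $\D_i$ is its own commutant in $\F$;
\item[(F3)] $\F$ acts faithfully on $W$, and for every $i$ the space $W$ is an algebraic orthogonal sum of non-zero subspaces $W_x$, $x\in G/\Gamma_i$, on which $f\in\D_i$ acts as $f(x)$.
\end{itemize}

In case (a) this follows from the universal property and Lemma 5. In case (b), $G$ acts by conjugation, and an operator commuting with the projections onto the lines $W_x$ is diagonal.

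\head{The triple.} View $f\in C^\infty(M_i)$ as a $\Gamma_i$-invariant function on $N$. Define a map $\hat f:N\to\D_i\subseteq\F$ by
$$
\hat f(n)(\gamma\Gamma_i)=f(\gamma^{-1}n).
$$
The maps $\hat f$ form a copy $\C_i$ of $C^\infty(M_i)$. Let $\A_0$ be the algebra of $\F$-valued functions generated by all the $\C_i$. Its elements satisfy $a(\gamma n)=\gamma a(n)$, since the generators do.

Let $\A_0$ act pointwise on $H=C_c^\infty(N)\otimes W$, where $N$ carries its metric volume. On $C_c^\infty(N)\otimes W_{\gamma\Gamma_i}$ the element $\hat f$ multiplies by $f\circ\gamma^{-1}$. By (F3) the action is therefore well defined and faithful, and $n\mapsto a(n)w$ is smooth for all $a\in\A_0$ and $w\in W$.

If $a\ne0$, then some $a(n)w$ is non-zero on an open set. Bump functions with disjoint supports there show that $a$ has infinite rank. Also $\C_i$ has no common eigenvector, since the functions $f\circ\gamma^{-1}$ cannot all be constant on a non-empty open set. Let $\A$ be the simple algebra of Lemma 4.

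We check (E1). An element $a$ commuting with $\C_i$ lies in $\A_0$ by Lemma 4. Each fibre of $M_i\to G\backslash N$ is a closed submanifold, and its smooth functions extend to $M_i$. So for fixed $n$ the values $\hat f(n)$ exhaust $\D_i$, and (F2) gives $a(n)\in\D_i$. Put $F(n)=a(n)(\Gamma_i)$. This function is smooth, since it equals $\langle w,a(n)w\rangle$ for a unit vector $w\in W_{\Gamma_i}$. Equivariance gives
$$
a(n)(\gamma\Gamma_i)=F(\gamma^{-1}n).
$$
Hence $F$ is $\Gamma_i$-invariant and $a=\hat F\in\C_i$.

Let $V$ be the Lie algebra of $G$-invariant vector fields on $N$ whose supports have compact image in $G\backslash N$. They span all tangent spaces, by local triviality of $N\to G\backslash N$. They are complete, since invariance and compactness give a uniform time of existence. Invariance also gives
$$
[L_v,\hat f]=\widehat{vf},\qquad U^v_t\hat fU^v_{-t}=\widehat{f\circ e^{tv}}.
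$$
So $V$ and its flows act on $\A_0$, extend to $\A$, and satisfy (E2).

Finally, let $g(u,v)$ be multiplication by the $G$-invariant function $h(u,v)$. This element lies in every $\C_i$ and satisfies (E3), and $g$ is non-degenerate. Theorem 1 is proved. \qed

\section{WHAT AN OBSERVATION CAN CHANGE}

\head{Einstein equation.} By Theorem 1, all eigen-subalgebras of a triple have isometric universal coverings. In particular they have the same dimension and signature. The curvature agrees in a stronger sense.

\head{Corollary 1.} {\it For $u,v\in V$, the value ${\rm Ein}(u_M,v_M)$ of the Einstein tensor is the same element of $\A$ for all eigen-subalgebras. Hence, for any $T:V\times V\to\A$, the equation ${\rm Ein}=\kappa T$ holds for one of them if and only if it holds for all.}

\proof The function ${\rm Ein}(u_N,v_N)$ is $G$-invariant, so (2) applies. \qed

\head{Absolute spacetimes.} In the absence of suitable symmetries, even the topology is tightly constrained.

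\head{Corollary 2.} {\it Suppose the universal covering of $M$ admits no free proper isometric action of the line or the circle. Then every $M'$ coexisting with $M$ has a finite covering in common with $M$, the same volume, and a fundamental group of the same order (infinite values allowed). A simply connected geometry coexists with some non-isometric geometry if and only if it admits such an action.}

\proof Apply Theorem 1 with $N$ simply connected, $M=\Gamma\backslash N$ and $M'=\Gamma'\backslash N$. A Lie group of positive dimension contains a closed line or circle, so (b) holds. Choose unit vectors $w_x$ in the lines, and put $c(x,x')=|\langle w_x,w_{x'}\rangle|^2$ for $x\in G/\Gamma$ and $x'\in G/\Gamma'$. This matrix is $G$-invariant. Each row and each column is finitely supported and has sum one.

The support of $c$ consists of finitely many $G$-orbits $\sigma$. Let $c_\sigma$ be the value of $c$ on $\sigma$. Let $r_\sigma$ and $r'_\sigma$ count the elements of $\sigma$ in a row and in a column. Then $\sum c_\sigma r_\sigma=\sum c_\sigma r'_\sigma=1$. The quotient of $N$ by the stabilizer of a pair in $\sigma$ covers $M$ and $M'$ with degrees $r_\sigma$ and $r'_\sigma$. Hence
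$$
r_\sigma\,{\rm vol}\,M=r'_\sigma\,{\rm vol}\,M',\qquad r'_\sigma|\Gamma|=r_\sigma|\Gamma'| .
$$
Multiplying by $c_\sigma$ and summing gives the two equalities. In particular, if $M$ is simply connected then $M'=N=M$.

Conversely, given such an action on a simply connected $M$, case (a) makes $M$ coexist with its quotient by ${\mathbb Z}$ or ${\mathbb Z}_2$. \qed

\head{Examples.} The Kruskal spacetime is simply connected. Each of its Killing fields is a multiple of the static field plus a rotation, and so vanishes somewhere on the bifurcation sphere. By Corollary 2 it coexists with no other geometry, not even with its own free ${\mathbb Z}_2$ quotient, the ${\mathbb R}P^3$ geon.

A Kasner spacetime carries a free proper action of ${\mathbb R}^3$. So one simple algebra contains it together with all its quotients by discrete groups of translations. The observed space may be ${\mathbb R}^3$, ${\mathbb R}^2\times S^1$, ${\mathbb R}\times T^2$, or a torus of any size.

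Case (b) needs no continuous symmetry. Let $B$ be any geometry with two inequivalent connected double coverings. They determine a covering $N$ with group $G={\mathbb Z}_2\times{\mathbb Z}_2$, which acts projectively on ${\mathbb C}^2$ by the Pauli matrices. The two eigenlines of each Pauli matrix are exchanged by the other two matrices. So the three intermediate double coverings coexist. For an arbitrary metric on ${\mathbb R}\times({\mathbb R}P^3\#{\mathbb R}P^3)$, the resulting spatial topologies are $S^1\times S^2$ and ${\mathbb R}P^3\#{\mathbb R}P^3$.

\head{Partial observations.} Condition (E3) makes every component of the metric sharp. We now ask this only along the directions that are observed, which is closer to the example of [4]. Call $\C$ a {\it partial eigen-subalgebra} if $V$ is a direct sum of ideals $V'\oplus V''$ such that $g(V',V'')=0$, $V''$ annihilates $\C$, and $\C$ is an eigen-subalgebra of $(\A,V',g)$.

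\head{Theorem 2.} {\it For every non-empty set of geometries $(M_i,h_i)$ there is a triple with $\A$ simple which has one partial eigen-subalgebra with geometry $M_i$ for each $i$, and no others.}

\proof Let $\A_0$ be the free product of the algebras $\C_i=C^\infty(M_i)$. Let $V_i$ be the Lie algebra of compactly supported fields on $M_i$. Put $V=\bigoplus V_i$ and $g=\bigoplus h_i$.

For each $d$ and each choice of orthonormal bases $(w_{is})_{s\le d}$ of ${\mathbb C}^d$, form the space
$$
{\mathbb C}^d\otimes\bigotimes_iC_c^\infty(M_i^d).
$$
Here almost all factors of each tensor are required to equal fixed unit vectors. Let $f\in\C_i$ act as $\sum_s|w_{is}\rangle\langle w_{is}|\,f(x_{is})$, where $x_{is}$ is the $s$-th coordinate on $M_i^d$. Let $H$ be the direct sum of these spaces.

An element of $\A_0$ acts by smooth matrix functions of finitely many variables, whose values are its images in the point representations. So the action is faithful by Lemma 5. As in Section 4, no non-zero element has finite rank, and $C_c^\infty(M_i)$ has no common eigenvector. Let $V_i$ act diagonally on $M_i^d$, form the simple algebra $\A$ of Lemma 4, and extend the shifts. By Lemmas 4 and 5, the commutant of $C_c^\infty(M_i)$ in $\A$ is $\C_i$. Thus $\C_i$ is a partial eigen-subalgebra, with $V'=V_i$.

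Conversely, let $\C$ be a partial eigen-subalgebra with splitting $V'\oplus V''$. If $u\in V_i$ and $u(x)\ne0$, then the vectors $[u,w](x)$, $w\in V_i$, fill $T_xM_i$. So $V_i$ has trivial centre, and at each point an ideal of $V_i$ either vanishes or spans the tangent space.

The projection $P$ onto $V'$ commutes with all brackets $[w,\,\cdot\,]$. For $v\in V_i$ and $j\ne i$, the $j$-th component of $Pv$ is therefore central in $V_j$, hence zero. Thus $V_i=(V'\cap V_i)\oplus(V''\cap V_i)$. These two ideals are pointwise orthogonal, so exactly one of them spans at each point. Since $M_i$ is connected, one of them is zero.

As $V'\ne0$, it contains some $V_i$. Then $\C$ contains the linear span of $g(V_i,V_i)$, which is $C_c^\infty(M_i)$ by a partition of unity. Hence $\C\subseteq\C_i$, and (E1) gives $\C=\C_i$. By (E3) its metric is $h_i$. \qed

\medskip
For instance, take one representative of each isometry class of four-dimensional vacuum spacetimes. The result is a single simple algebra whose partial observations give all the vacuum solutions and nothing else.

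\bigskip
\noindent{\bf CONCLUDING REMARKS}

\medskip
The suggestion of [2] that geometry depends on observation now has a precise form. When the whole metric is sharp, local geometry and the Einstein equation are independent of the observation, and the global geometry can vary exactly as Theorem 1 allows. When only the observed part of the metric is sharp, the variation can be prescribed at will.

The assumption that shifts generate automorphisms cannot simply be dropped. By Lemma 5, the free product of the smooth functions on ${\mathbb R}^n$ and on an open ball, with the constant vector fields, would otherwise make these two geometries coexist. We have not imposed the further axioms of [3], such as the existence of a gradient for every element of $\A$.

The results are kinematical. The algebras constructed here are large and contain unbounded operators, and nothing in them selects a state or assigns probabilities to the coexisting geometries.

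\bigskip
\noindent{\bf REFERENCES}

\medskip
\noindent [1] R. Geroch, Einstein algebras, {\it Communications in Mathematical Physics}, {\bf 26}, 271, 1972

\noindent [2] R.R. Zapatrin, Logico-algebraic approach to spacetime quantization, arXiv:gr-qc/9503033, 1995

\noindent [3] G.N. Parfionov, R.R. Zapatrin, Pointless spaces in general relativity, {\it International Journal of Theoretical Physics}, {\bf 34}, 1995; arXiv:gr-qc/9503048

\noindent [4] G. Parfionov, Yu. Romashev, Geometrical incompatibility of quantum measurements, arXiv:gr-qc/0402004, 2004

\noindent [5] X. Li, J. Renault, Cartan subalgebras in $C^*$-algebras. Existence and uniqueness, arXiv:1703.10505, 2017

\noindent [6] A. Connes, A unitary invariant in Riemannian geometry, arXiv:0810.2091, 2008

\noindent [7] T. Sunada, Riemannian coverings and isospectral manifolds, {\it Annals of Mathematics}, {\bf 121}, 169, 1985

\noindent [8] G. Cornelissen, N. Peyerimhoff, Twisted isospectrality, homological wideness and isometry, arXiv:2107.00253, 2021

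\noindent [9] H.J. Sussmann, Existence and uniqueness of minimal realizations of nonlinear systems, {\it Mathematical Systems Theory}, {\bf 10}, 263, 1977

\noindent [10] H.J. Sussmann, Orbits of families of vector fields and integrability of distributions, {\it Transactions of the American Mathematical Society}, {\bf 180}, 171, 1973

\noindent [11] S. Kobayashi, {\it Transformation Groups in Differential Geometry}, Springer, Berlin, 1972

\noindent [12] J. Anderson, Extensions, restrictions, and representations of states on $C^*$-algebras, {\it Transactions of the American Mathematical Society}, {\bf 249}, 303, 1979

\noindent [13] A. Kumjian, On certain Cuntz--Pimsner algebras, arXiv:math/0108194, 2001

\noindent [14] K.W. Gruenberg, Residual properties of infinite soluble groups, {\it Proceedings of the London Mathematical Society} (3), {\bf 7}, 29, 1957

\end{document}
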